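\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\def\R{\mathbb R}
\def\n{\vec n}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\V{\mathcal V}
\def\LL{\mathcal L}
\def\pl{\partial}
\def\ve{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\title{Strain Tensors on Surfaces of Mixed Type:\\ A Solvability Criterion and Exact Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\ \ We determine when the strain equation on a surface whose Gauss curvature changes sign is solvable, up to finitely many conditions, with the loss of one derivative. The criterion is expressed through the asymptotic lines. It does not restrict the topology or the boundary, and it allows the asymptotic direction to be tangent to the parabolic curves. We also prove the density of regular infinitesimal isometries. When the cokernel vanishes, we match them with exact isometries and obtain recovery sequences for every energy scaling $o(h^2)$.
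\end{quote}

\section{Introduction and Main Results}

Throughout, $M\subset\R^3$ is a connected noncompact surface without boundary, with unit normal $\n$, metric $g$, connection $D$, second fundamental form $\Pi=\nabla\n$ and Gauss curvature $\kappa$. The letter $S$ denotes a relatively compact Lipschitz domain in $M$, the letter $K$ denotes a compact subset of $M$, and $H^s=W^{s,2}$. Given a symmetric tensor field $U$, we look for a displacement $y=W+w\n$, with $W$ tangent, such that
\begin{equation}\label{strain}
\E y:=\sym DW+w\Pi=U\quad\text{in }S.
\end{equation}
The infinitesimal isometries form the space $\V=\{y\in H^2(S,\R^3):\E y=0\}$.

Equation \eqref{strain} governs the construction of recovery sequences in shell theory. It has been solved on classes of elliptic \cite{LMP2}, developable \cite{HLP}, hyperbolic \cite{Yao} and degenerate hyperbolic surfaces \cite{CY0}. The work closest to this paper is that of Chen and Yao \cite{CY1}. They consider an annulus swept out by closed curves $\alpha(\cdot,s)$, $-b_0\le s\le b_1$, with
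\begin{equation}\label{CY}
\operatorname{sign}\kappa=\operatorname{sign}s,\qquad D\kappa\ne0\ \text{ for }s=0,\qquad \Pi(\alpha_t,\alpha_t)>0\ \text{ for }s\le0.
\end{equation}
On such an annulus of class $C^{m+5}$ they find $y\in H^m$ for every $U\in H^{m+1}$, and they deduce density and matching to each finite order. Their later papers \cite{CY2,CY3} give $L^2$ rigidity estimates and Korn inequalities on the same annuli. Condition \eqref{CY} excludes closed asymptotic lines. It also excludes cusps of Gauss, the points where the asymptotic direction is tangent to the parabolic curve, although these are stable under perturbation. The embedding theorems for metrics of changing sign, such as \cite{Lin,Cao}, address a different problem, since there the surface is constructed rather than given.

Here we replace \eqref{CY} by a necessary and sufficient condition. Solvability in the absence of trapped bicharacteristics goes back to Duistermaat and H\"ormander \cite{DH}. Regularity thresholds at radial sets appear in \cite{Va}, and related flows on surfaces are studied in \cite{CdV}. We argue by contradiction with semiclassical measures, as in \cite{Bu}, and use a dichotomy argument from \cite{SS}. For the nonlinear problem we follow the idea of replacing Nash--Moser iteration by paraproducts and a fixed point theorem \cite{Ho2,AS}.

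\medskip
{\bf Rays and self-stresses}\ \ We identify vectors and covectors. Let $Q$ be the rotation by a right angle, and put $T^c=(\tr T)g-T$ for a symmetric tensor $T$. Set
$$p(x,\xi)=\Pi^c(\xi,\xi)=\Pi(Q\xi,Q\xi),$$
and let $V$ be the Hamilton field of $p/|\xi|$ on $T^*M\setminus0$. A {\it ray} is an integral curve $\gamma(t)=(x(t),\xi(t))$ of $V$ in $\{p=0\}$. Its base curve $x(t)$ is an asymptotic line, continued through its cusps on the parabolic curve. The flow preserves $\xi\,dx$, so $1/|\xi(t)|$ measures the distance to an infinitesimally close asymptotic line.

A ray is {\it trapped} in $K$ if $x(t)\in K$ for all $t\in\R$. It is {\it persistent} in $K$ if in addition $\inf_t|\xi(t)|>0$. Thus a trapped ray is persistent when the neighbouring lines stay at bounded infinitesimal distance from it.

A ray is {\it closed} if it is periodic and its base curve is not a point. It is {\it neutral} if it is closed and all nearby rays are closed with nearby periods. A neutral ray is {\it antiresonant} if its Maslov index, as a loop on the Lagrangian cone $\{(x(t),\lambda\xi(t)):\lambda>0\}$, is not divisible by $4$.

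The adjoint of $\E$ is $\E^*\sigma=-\dv\sigma+\<\Pi,\sigma\>\n$. The {\it self-stresses} of $K$ are the symmetric tensors in
$$\N(K)=\{\sigma\in H^{-2}:\ \supp\sigma\subset K,\ \E^*\sigma=0\text{ in }M\}.$$

\begin{thm}\label{t1}
Let $m\ge1$ be an integer and let $M$ be of class $C^{m+4}$. Suppose that no ray is persistent in $\overline S$. Then $\dim\N(\overline S)<\infty$. For $U\in H^{m+1}(S)$, equation \eqref{strain} has a solution $y\in H^m(S)$ if and only if $(\sigma,U)=0$ for all $\sigma\in\N(\overline S)$. In that case there is a solution with
$$\|W\|_{H^{m+1}(S)}+\|w\|_{H^m(S)}\le C\|U\|_{H^{m+1}(S)}.$$
\end{thm}

We say that $S$ has {\it loss $\ell$ at order $m$} if the $U\in H^{m+\ell}(S)$ for which \eqref{strain} has a solution in $H^m(S)$ form a subspace of finite codimension.

\begin{thm}\label{t2}
Let $M$ be of class $C^\infty$. Suppose that every zero of $\kappa$ lies on a $C^1$ arc with $\kappa\ge0$ on one side and $\kappa\le0$ on the other. For each integer $m\ge1$ the following are equivalent.

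$(i)$ Some $S\supset K$ has loss $1$ at order $m$.

$(ii)$ Every ray that is persistent in $K$ is antiresonant.

\noindent They imply that $D\kappa\neq0$ at the zeros of $\kappa$ in $K$. Moreover, no $S$ containing a point with $\kappa<0$ has loss $\ell\in[0,1)$.
\end{thm}

In particular, $(i)$ does not depend on $m$. Unless closed asymptotic lines fill an open set, $(i)$ is equivalent to the absence of persistent rays. The next theorem describes two situations in which we can decide whether the cokernel vanishes.

\begin{thm}\label{t3}
$(a)$ Let $M$ be of class $C^5$ and suppose that no ray is trapped in $K$. Suppose that a function $\phi$ of class $C^2$ near $K$ has no local maximum at points of $K$, and that $p(x,D\phi)\ne0$ on $K\cap\{\kappa\le0\}$. Then $\N(K)=0$. These hypotheses hold on every closed annulus satisfying \eqref{CY}.

$(b)$ Let $M$ be of class $C^\infty$, let $\kappa\ge0$ on $K$, and let $D\kappa\ne0$ at the zeros of $\kappa$ in $K$. Then every sufficiently small compact neighbourhood $K'$ of $K$ is free of persistent rays. Moreover, $\N(K')=0$ if and only if $K$ contains no closed parabolic curve along which $\n$ is constant.
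\end{thm}

Theorems \ref{t1} and \ref{t3}$(a)$ contain \cite[Theorem 1.1]{CY1}, with one derivative less on the surface. Part $(b)$ shows that, near the closure of the elliptic region, the last condition in \eqref{CY} can be dropped, with exactly one exception. The exception is a curve like the top circle of a torus, whose stiffening effect is known in mechanics; see \cite{AMS}.

\begin{thm}\label{t4}
Let $m\ge1$ be an integer, let $M$ be of class $C^{m+5}$, and suppose that no ray is persistent in $\overline S$. Then $\V\cap H^{m+3/2}(S)$, and hence $\V\cap C^m(\overline S)$, is dense in $\V$ in the $H^2$ norm.
\end{thm}

\begin{thm}\label{t5}
Let $M$ be of class $C^9$. Suppose that no ray is persistent in $\overline S$ and that $\N(\overline S)=0$. For every $y\in\V\cap H^7(S)$ there is a family $z_\ve$, bounded in $H^5(S)\subset C^3(\overline S)$, such that for all small $\ve>0$
$$y_\ve=\mathrm{id}+\ve y+\ve^2z_\ve\quad\text{satisfies}\quad\nabla y_\ve^T\nabla y_\ve=g\ \text{ in }S.$$
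\end{thm}

{\bf Application to thin shells}\ \ Let $S_h=\{x+t\n:x\in S,\ |t|<h/2\}$ and $E_h(u)=h^{-1}\int_{S_h}\mathcal W(\nabla u)$. The density $\mathcal W$ is frame indifferent, vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and is bounded below by $c\operatorname{dist}^2(\cdot,SO(3))$. Put $\mathcal Q_3=D^2\mathcal W(\mathrm{Id})$, and let $\mathcal Q_2(x,G)$ be the minimum of $\mathcal Q_3$ over the matrices with tangential part $G$. For $y\in\V$ let $A$ be the skew matrix field with $A\tau=\nabla_\tau y$ for tangent $\tau$, and set
$$I(y)=\frac1{24}\int_S\mathcal Q_2\big(x,((\nabla A)\n)_{\tan}\big)\,dg.$$

\begin{thm}\label{t6}
Assume the hypotheses of Theorem \ref{t5}, with $M$ of class $C^{11}$. Let $0<e_h=o(h^2)$. For every $y\in\V$ there are $u_h\in H^1(S_h,\R^3)$ such that $u_h(x+th\n/h_0)\to x$ in $H^1(S_{h_0})$ for a fixed small $h_0$, and
$$e_h^{-1/2}\int_{-h/2}^{h/2}\big(u_h(x+t\n)-x\big)\,dt\to y\ \text{ in }H^1(S),\qquad E_h(u_h)/e_h\to I(y).$$
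\end{thm}

With the lower bound of \cite{LMP1} (see also \cite[Theorem 1.4]{CY1}), this identifies $I$ as the $\Gamma$-limit for $e_h=h^\beta$ and all $2<\beta<4$, in one fixed smoothness class.

We do not obtain a geometric description of $\N(K)$ beyond Theorem \ref{t3}. We also do not study losses larger than one.

\section{A priori estimates for the dual equation}

Let $M$ be of class $C^{N+2}$, with $N\ge3$. At a point where $\kappa=0$ and $\Pi\neq0$ we have $\Pi^c=\lambda e\otimes e$. Here $\lambda\ne0$ is a principal curvature and $e$ is the unit asymptotic direction. Over such a point $p=0$ means $\xi\perp e$, and Hamilton's equations give
\begin{equation}\label{par}
\dot x=0,\qquad\dot\xi=-\lambda^{-1}|\xi|D\kappa,\qquad V^2\phi=-2e(\kappa)e(\phi)
\end{equation}
for every $C^2$ function $\phi$ on $M$. The flow commutes with dilations in $\xi$, and $\frac d{dt}\log|\xi|$ is bounded over compact sets.

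\begin{lem}\label{rays}
$(i)$ There is a persistent ray with $x(t)\equiv x_0$ if and only if $\kappa(x_0)=0$ and $D\kappa(x_0)=0$.

$(ii)$ Let $K_n\downarrow K$ and let $\gamma_n$ be persistent in $K_n$. After time shifts and dilations, a subsequence converges to a ray that is persistent in $K$.

$(iii)$ Let $Z$ be a closed conic subset of $\{p=0\}$ lying over $K$ and containing no persistent ray. If $\nu$ is a flow-invariant Radon measure on $T^*M\setminus0$ carried by $Z$, and $\nu\{|\xi|\le1\}<\infty$, then $\nu=0$.
\end{lem}

\begin{proof}
$(i)$ If $x(t)\equiv x_0$, then $\Pi^c\xi=0$, so $\kappa(x_0)=0$. If $D\kappa(x_0)\ne0$, then $\Pi(x_0)\ne0$ and $\xi(t)$ stays on the line $e^\perp$. By \eqref{par}, $|\xi(t)|=ae^{ct}$ with $c\ne0$, so the ray is not persistent.

Conversely, let $\kappa$ and $D\kappa$ vanish at $x_0$. If $\Pi(x_0)\neq0$, then \eqref{par} gives a stationary ray. If $\Pi(x_0)=0$, every ray through the fibre stays in it. By the Codazzi equations it conserves the cubic form $D\Pi(Q\xi,Q\xi,Q\xi)$. A ray on which this form is nonzero is persistent, and if the form vanishes identically all these rays are stationary.

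$(ii)$ Arrange that $\inf|\xi_n|=1$ and $|\xi_n(0)|\le2$, and pass to the limit.

$(iii)$ The support of $\nu$ consists of rays trapped in $K$ and contained in $Z$. On each of them $\inf|\xi|=0$, say $\liminf_{t\to+\infty}|\xi(t)|=0$. We claim that $|\xi(t)|\to0$ as $t\to+\infty$. Otherwise there are intervals $[a_n,b_n]$ with $|\xi|\ge c>0$ at the endpoints, on which the minimum $|\xi(t_n)|$ tends to $0$. Then $t_n-a_n$ and $b_n-t_n$ tend to infinity. A subsequence of $(x(t_n+t),\xi(t_n+t)/|\xi(t_n)|)$ converges to a persistent ray in $Z$, which is impossible.

Hence $\supp\nu=Z_+\cup Z_-$, where $|\xi(t)|\to0$ as $t\to\pm\infty$ on $Z_\pm$. Fatou's lemma and invariance give $\nu(Z_\pm)\le\nu\{|\xi|\le\delta\}$ for every $\delta>0$. Let $\delta\to0$.
\end{proof}

Give $M$ a compatible $C^\infty$ atlas, and regard a neighbourhood of $K$ as part of a closed smooth surface $X$. With a finite partition of unity $\chi_a$ subordinate to charts, put
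$$\|u\|_{s,h}^2=\sum_a\int(1+h^2|\xi|^2)^s|\widehat{\chi_au}|^2d\xi,\qquad\|u\|_s=\|u\|_{s,1},\qquad|u|_h=\|u\|_{-N,h}$$
for $0<h\le1$. Summing the weights gives
\begin{equation}\label{LP}
\|u\|_{-s}^2\simeq\sum_{j\ge0}2^{-2js}|u|_{2^{-j}}^2\qquad\text{for }0<s<N.
\end{equation}
For Theorem \ref{t5} we must allow the surface to move. For $v:X\to\R^3$ put
$$\E_vz=\E z+\sym(\nabla v^T\nabla z),\qquad[v]_h=\|v\|_{C^3}+\sum_{l=4}^{N+2}h^{l-3}\|v\|_{C^l}.$$
We treat three cases together.
\begin{itemize}
\item[(A)] No ray is persistent in $K$. Put $s_0=3/2$.
\item[(B)] No ray is trapped in $K$. Put $s_0=0$.
\item[(C)] $M$ is $C^\infty$, every ray persistent in $K$ is antiresonant, and only $v=0$ is allowed. Put $s_0=3/2$.
\end{itemize}

\begin{pro}\label{liou}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $s_0<\alpha<\beta<N$. There is no sequence $h\to0$, with maps $v_h$ and symmetric tensors $\sigma_h$ supported in $K$, such that
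$$[v_h]_h\to0,\qquad|\sigma_h|_h=1,\qquad|\E_{v_h}^*\sigma_h|_h=o(h),$$
\begin{equation}\label{env}
|\sigma_h|_{2^lh}\le C2^{-\alpha l}\quad(1\le 2^l\le1/h),\qquad|\sigma_h|_{2^{-l}h}\le C2^{\beta l}\quad(l\ge0).
\end{equation}
\end{pro}

\begin{proof}
Suppose that there is such a sequence.

{\bf Step 1.} We work in a chart, cutting off functions and coefficients outside the region considered. Call coefficients $a_h$ {\it admissible} if they converge in $C^1$ and $h^{k-1}\pl^ka_h\to0$ uniformly for $2\le k\le N$. Fixed $C^N$ functions are admissible, and so are smooth functions of admissible coefficients. Multiplication by $a_h$ is uniformly bounded for $|\cdot|_h$. For $\varphi\in C_c^\infty(\R^2)$ and $D_x=-i\pl$,
\begin{equation}\label{comm}
\varphi(hD_x)a_h=a_h\varphi(hD_x)-ih\,\pl_ja_h\,(\pl_j\varphi)(hD_x)+o(h)
\end{equation}
as operators from the norm $|\cdot|_h$ to $L^2$. Indeed, the remainder has kernel
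$$h^{-2}\check\varphi\Big(\frac{x-x'}h\Big)\big[a_h(x')-a_h(x)-\pl_ja_h(x)(x'-x)^j\big].$$
This kernel and its derivatives $(h\pl_{x'})^k$, $k\le N$, have Schur norm $o(h)$.

Let $r_h=\mathrm{id}+v_h$. Its Christoffel symbols $\Gamma_h$, normal $\n_h$ and second fundamental form $\Pi_h$ are admissible and converge to those of $M$. With $\tau=\sqrt{\det g}\,\sigma_h$,
$$\sqrt{\det g}\,\E^*_{v_h}\sigma_h=-\pl_i(\tau^{ij}\pl_jr_h)=-(\pl_i\tau^{ik}+\Gamma^k_{h,ij}\tau^{ij})\pl_kr_h+\tau^{ij}\Pi_{h,ij}\n_h.$$
Taking components, we obtain
\begin{equation}\label{eq}
|\dv\sigma_h|_h=o(1),\qquad|\<\Pi_h,\sigma_h\>|_h=o(h).
\end{equation}

{\bf Step 2.} We construct an approximate Airy function. Let $\Omega=\Omega_1\times\Omega_2$, where $\Omega_1$ is a small open set in the chart and $\Omega_2\Subset\R^2\setminus0$. For a sequence with $|u_h|_h$ bounded, write $u_h=o_\Omega(h)$ if $\|\chi\varphi(hD_x)u_h\|_{L^2}=o(h)$ for all $\chi\in C_c^\infty(\Omega_1)$ and $\varphi\in C_c^\infty(\Omega_2)$. Define $O_\Omega(h)$ and $o_\Omega(1)$ in the same way. By \eqref{comm}, these relations are preserved by admissible coefficients.

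Set $\A\psi=(D^2\psi)^c$. The Ricci identity gives $\dv\A\psi=-\kappa D\psi$. In coordinates,
$$(\det g)(\A\psi)^{ii}=\pl_{ii}\psi-\Gamma^k_{ii}\pl_k\psi.$$
Take $\varphi_0\in C_c^\infty(\R^2\setminus0)$ equal to $1$ on $\Omega_2$, and let $G=-(\varphi_0/(\xi_1^2+\xi_2^2))(hD_x)$. Define
$$\psi^0_h=G\big((\det g)\sigma_h^{ii}\big),\qquad\psi_h=\psi_h^0+G(h^2\Gamma^k_{ii}\pl_k\psi_h^0),\qquad\rho_h=\sigma_h-h^2\A\psi_h.$$
All $(h\pl)^k\psi_h$ are bounded in $L^2$. By construction $\rho_h^{ii}=o_\Omega(h)$, and by \eqref{eq} $\dv\rho_h=o_\Omega(1)$.

For $\xi\ne0$ the map $\rho\mapsto(\rho^{ii},\rho\xi)$ is injective on symmetric matrices. Since the Christoffel terms in $h\dv\rho_h$ are $O(h)$, we first get $\rho_h=O_\Omega(h)$. These terms are then $o_\Omega(h)$, and we get $\rho_h=o_\Omega(h)$.

By \eqref{eq}, $h^2\<\Pi_h^c,D^2\psi_h\>=o_\Omega(h)$. The Codazzi equations give $\dv\Pi^c=0$, so $\dv\Pi_h^c\to0$ uniformly. Therefore
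\begin{equation}\label{airy}
\sigma_h=h^2\A\psi_h+o_\Omega(h),\qquad h^2\dv(\Pi_h^cD\psi_h)=o_\Omega(h).
\end{equation}

{\bf Step 3.} Along a subsequence, $\tr\sigma_h$ has a semiclassical measure $\mu$ on $T^*M\setminus0$, taken with respect to $L^2(dg)$; see \cite[Chapter 5]{Zw}. It lies over $K$. Since $\tr\A\psi=\Delta\psi$, the measure of $\psi_h$ in $\Omega$ is $|\xi|^{-4}\mu$. By \eqref{airy} it is carried by $\{p=0\}$.

The operator $T_h=h^2\sqrt{\det g}\,\dv(\Pi_h^cD\,\cdot)$ is symmetric in $L^2(dx)$. For $q=\chi(x)\varphi(\xi)$ supported in $\Omega$, \eqref{airy} therefore gives
$$h^{-1}\big([T_h,\chi\varphi(hD_x)]\psi_h,\psi_h\big)_{L^2(dx)}\to0.$$
We compute the commutator by \eqref{comm}, and use that $\{\sqrt{\det g}\,p,q\}=\sqrt{\det g}\,\{p,q\}$ on $\{p=0\}$. The result is
$$\int\{p,q\}\,|\xi|^{-4}d\mu=0.$$
By density and a partition of unity this holds for all $q\in C^1_c(T^*M\setminus0)$. As $Vq=\{p,q\}/|\xi|$ on $\{p=0\}$, the measure $\nu=|\xi|^{-3}\mu$ is invariant under the flow of $V$.

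{\bf Step 4.} We show that $\mu=0$. In case (B) this holds because $\supp\nu$ consists of trapped rays. In the other cases the first bound in \eqref{env} gives $\mu\{|\xi|\le2^{-l}\}\le C2^{-2\alpha l}$. Since $\alpha>3/2$, it follows that $\nu\{|\xi|\le1\}<\infty$. In case (A), Lemma \ref{rays}$(iii)$ applies.

In case (C), the antiresonant rays form an open conic subset of $\{p=0\}$. Let $\gamma$ be one of them that meets $\supp\nu$. Let $q\in C_c^\infty(T^*M\setminus0)$ equal $1$ near $\gamma$, and apply a parametrix of $h^2\Delta$ to $\Op_h(q)\tr\sigma_h$. By ellipticity the resulting function agrees near $\gamma$ with each local $\psi_h$ up to $o_\Omega(h)$. So it satisfies the second relation in \eqref{airy} all along $\gamma$. Lemma \ref{maslov}$(i)$ below, whose proof is independent of this section, shows that $\mu=0$ near $\gamma$. Thus $\nu$ is carried by the complement of the antiresonant rays, and Lemma \ref{rays}$(iii)$ applies again.

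Now $\mu=0$ and \eqref{airy} give $\sigma_h=o_\Omega(1)$ for every $\Omega$. Hence, for fixed $l$, the frequencies $2^{-l}\le|h\xi|\le2^l$ contribute $o(1)$ to $|\sigma_h|_h$. The remaining frequencies contribute at most
$$C|\sigma_h|_{2^lh}+C2^{-Nl}|\sigma_h|_{2^{-l}h}\le C2^{-\alpha l}+C2^{-(N-\beta)l}.$$
For large $l$ this contradicts $|\sigma_h|_h=1$.
\end{proof}

\begin{pro}\label{est}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $s_0<s\le s_1<N$. There are $\delta>0$ and $C$ such that, if $\sigma\in H^{-s_1}$ is supported in $K$ and $[v_j]_{2^{-j}}\le\delta$ for all $j\ge0$, then
\begin{equation}\label{main}
\|\sigma\|_{-s}^2\le C\sum_{j\ge0}2^{2j(1-s)}|\E_{v_j}^*\sigma|^2_{2^{-j}}+C\|\sigma\|_{-N}^2.
\end{equation}
In particular, if $s>1$ and $\E^*\sigma\in H^{1-s}$, then $\sigma\in H^{-s}$ and
\begin{equation}\label{main2}
\|\sigma\|_{-s}\le C(\|\E^*\sigma\|_{1-s}+\|\sigma\|_{-N}).
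\end{equation}
\end{pro}

\begin{proof}
Choose $s_0<\alpha<s$ and $s_1<\beta<N$. Put $a_j=|\sigma|_{2^{-j}}$ and $\omega_l=\min(2^{-\alpha l},2^{-\beta l})$ for $l\in\mathbb Z$. For each $\eta>0$ there is $\delta>0$ such that
\begin{equation}\label{scale}
a_j\le\eta\sup_{i\ge0}\omega_{i-j}a_i+\delta^{-1}2^j|\E_v^*\sigma|_{2^{-j}}
\end{equation}
whenever $2^{-j}\le\delta$ and $[v]_{2^{-j}}\le\delta$. Otherwise, taking $\delta=1/n$ and normalizing $a_j=1$, we would obtain a sequence excluded by Proposition \ref{liou}.

For $J\geq0$ let $\theta_j=2^{-js}\min(1,2^{-(j-J)(s_1-s)})$. Then $(\theta_ja_j)\in\ell^2$ by \eqref{LP}. Also $\theta_j\omega_{i-j}\le2^{-c|i-j|}\theta_i$, where $c=\min(s-\alpha,\beta-s_1)$. Fix $\eta$ with $\eta\sum_l2^{-c|l|}\le1/2$. Multiply \eqref{scale} by $\theta_j$, take the $\ell^2$ norm, and absorb the first term by Young's inequality. For the finitely many $j$ with $2^{-j}>\delta$, use $a_j\le C\|\sigma\|_{-N}$. Letting $J\to\infty$ gives \eqref{main}. With $v_j=0$, \eqref{LP} gives \eqref{main2}.
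\end{proof}

Since $H^{-s}\subset H^{-N}$ is compact on $X$, \eqref{main2} has three consequences for $3/2<s<N$. The kernel of $\E^*$ on the tensors in $H^{-s}$ supported in $K$ equals $\N(K)$. This space is finite dimensional. Finally,
\begin{equation}\label{closed}
\operatorname{dist}_{H^{-s}}(\sigma,\N(K))\le C\|\E^*\sigma\|_{1-s}\qquad\text{for }\sigma\in H^{-s},\ \supp\sigma\subset K.
\end{equation}
In case (B), \eqref{main} also gives $\N(K)\subset H^{-1}$.

\section{Self-stresses on surfaces of mixed type}

Let $M$ be of class $C^5$, and write it locally as the graph of $f$ over a disc. The horizontal components of $\E^*\sigma=0$ say that $\sqrt{\det g}\,\sigma^{ij}$ is divergence free in the plane. Hence it equals $\cof\pl^2\psi$, where $\psi$ is unique up to affine functions and is locally two derivatives smoother than $\sigma$. The vertical component becomes
\begin{equation}\label{scal}
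\pl_i(c^{ij}\pl_j\psi)=0,\qquad c=\cof\pl^2f\in C^3.
\end{equation}
The principal symbol of \eqref{scal} is a nonvanishing multiple of $p$, and affine functions are solutions.

We use H\"ormander's uniqueness theorem \cite[Theorem 28.3.4]{Ho} in the following form. Let $\psi\in H^1_{\rm loc}$ solve \eqref{scal} and vanish in $\{\phi>\phi(x_0)\}$, where $\phi\in C^2$ and $p(x_0,D\phi)\ne0$. If $V^2\phi>0$ at every $(x_0,\xi)$ with $\xi\neq0$ and $p=V\phi=0$, then $\psi=0$ near $x_0$.

When $p(x_0,D\phi)\neq0$, the equations $p=V\phi=0$ force $\Pi^c\xi=0$. So they have no solution if $\kappa(x_0)\ne0$. We also use unique continuation from open sets in the elliptic region.

\begin{lem}\label{uc}
Let $\psi\in H^1_{\rm loc}$ solve \eqref{scal} and vanish in $\{\phi>\phi(x_0)\}$, where $\phi\in C^2$ and $p(x_0,D\phi)\ne0$. If $\kappa(x_0)=0$, assume that $e(\kappa)\ne0$ at $x_0$. Then $\psi=0$ near $x_0$.
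\end{lem}

\begin{proof}
By \eqref{par} and the theorem just quoted, only the case $\kappa(x_0)=0$, $e(\kappa)e(\phi)>0$ remains. In this case $\{\phi>\phi(x_0)\}$ meets the elliptic side arbitrarily close to $x_0$. So $\psi=0$ on that side near $x_0$.

In the plane of the graph use the coordinates $(z,t)\mapsto x(z)+te(z)$. Here $x(z)$ parametrizes the parabolic curve, $x(0)=x_0$, and $e(z)$ is the asymptotic direction pointing into $\{\kappa<0\}$. The equation becomes $\pl_i(a^{ij}\pl_j\psi)=0$ with $a\in C^2$, and $\psi=0$ for $t<0$. After a change of sign if necessary,
$$a^{zz}=a^{zt}=0,\qquad a^{tt}>0,\qquad\pl_ta^{zz}<0\qquad\text{on }t=0.$$
We use a test function of the kind employed in \cite{Ol}. Let
$$u(z,t)=\int_t^{\ve-z^2}e^{-\lambda t'}\psi(z,t')\,dt'\quad\text{for }t<\ve-z^2,$$
and let $u=0$ otherwise. After a cutoff in $t<0$, this is a compactly supported $H^1$ function. On $O=\{0<t<\ve-z^2\}$ we have $\psi=-e^{\lambda t}u_t$. Testing the equation with $u$ and integrating by parts in $t$ gives
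$$\int_Oe^{\lambda t}\Big[\tfrac12(\pl_ta+\lambda a)(du,du)-\lambda u_t\,a(dt,du)\Big]=\frac12\int_{z^2<\ve}\Big[e^{\lambda t}a(du,du)\Big]_{t=0}^{t=\ve-z^2}dz.$$
The term at $t=0$ vanishes, because $u_t=0$ and $a^{zz}=0$ there. On the upper boundary $du=u_t(2z\,dz+dt)$, so that term is nonnegative for small $\ve$.

At the origin the bracket on the left equals $\frac12\pl_ta(du,du)-\frac\lambda2a^{tt}u_t^2$. This form is negative definite for large $\lambda$. Fix such a $\lambda$, and then take $\ve$ small. We obtain $du=0$, and hence $\psi=0$, in $O$.
\end{proof}

\section{Persistent rays and obstructions to solvability}

In this section $M$ is $C^\infty$. Extend $g$ and $\Pi^c$ to $X$, and set $L=\dv(\Pi^cD\,\cdot)$ and $\Lambda=(1-\Delta)^{1/2}$. Let $B$ be a self-adjoint elliptic pseudodifferential operator of order $-1/2$ with positive principal symbol $b$, and put $P=-BLB$. Then $P$ is self-adjoint, of order one, with principal symbol $b^2p$. By Egorov's theorem, $e^{-itP}$ moves wave front sets along the flow of $b^2p$.

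We call a sequence $u_h$ {\it localized} if it is bounded in $L^2$ and microlocalized, up to $O(h^\infty)$, in a compact subset of $T^*X\setminus0$. If its semiclassical measure is $\mu$, then $h^{2s}\|\Lambda^su_h\|^2_{L^2}\to\int|\xi|^{2s}d\mu$.

Let $\gamma$ be a nonstationary ray, parametrized by the flow of $b^2p$. Near $\gamma(0)$ the operator $hP$ is microlocally conjugate to $hD_{x_1}$ \cite[Theorem 12.3]{Zw}. Take a cutoff $\theta\ge0$ that equals $1$ on $[-\ve,\ve]$ and is supported in $(-2\ve,2\ve)$. Transplanting $\theta(x_1)h^{-1/4}e^{-x_2^2/2h}$ gives a localized sequence $k_h$ on $\gamma([-2\ve,2\ve])$. Its measure is nonzero near $\gamma(0)$, and
\begin{equation}\label{beam}
Pk_h=f_++f_-+O(h^\infty),\qquad f_\pm\text{ localized on }\gamma(\pm[\ve,2\ve]).
\end{equation}

\begin{lem}\label{nec}
Suppose that $S$ has loss $\ell\in[0,1]$ at order $m$. Then
\begin{equation}\label{n1}
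\|\psi\|_{2-m-\ell}\le C(\|L\psi\|_{-m}+\|\psi\|_{-m})\qquad\text{for }\psi\in C_c^\infty(S).
\end{equation}
Consequently, for sequences localized over $S$,
\begin{equation}\label{n2}
\|u_h\|_{3/2-m-\ell}\le C\|Pu_h\|_{1/2-m}+O(h^{m+1/2}),
\end{equation}
where $C$ does not depend on the sequence.
\end{lem}

\begin{proof}
The operator $\E$ is bounded from the Hilbert space $\{y\in H^m(S):\E y\in H^{m+\ell}(S)\}$ to $H^{m+\ell}(S)$. Its range has finite codimension, so it is closed and has a complement spanned by smooth fields. By the open mapping theorem and Korn's inequality, every $U$ can be written as $\E y+U'$ with
$$\|W\|_{H^{m+1}(S)}+\|w\|_{H^m(S)}+\|U'\|_{H^{m+2}(S)}\le C\|U\|_{H^{m+\ell}(S)}.$$
Now
$$(\A\psi,U)=(\kappa D\psi,W)+(L\psi,w)+(\A\psi,U').$$
Taking $U=ug$ for arbitrary functions $u$ bounds $\|\Delta\psi\|_{-m-\ell}$ by the right side of \eqref{n1}. This proves \eqref{n1}. For \eqref{n2}, take $\psi=\chi Bu_h$ with a cutoff $\chi\in C_c^\infty(S)$.
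\end{proof}

\begin{lem}\label{clean}
Suppose that $\kappa$ changes sign as in Theorem \ref{t2} and that \eqref{n1} holds with $\ell=1$. Then $D\kappa\ne0$ at every zero of $\kappa$ in $S$.
\end{lem}

\begin{proof}
Suppose that $\kappa$ and $D\kappa$ vanish at the origin. The quadratic Taylor polynomial of $\kappa$ is even, nonnegative on a half-plane and nonpositive on the opposite one. Thus $\kappa=O(|x|^3)$.

If $\Pi(0)\ne0$, use coordinates along the lines of curvature. Then $\sqrt{\det g}\,L=\pl_1(a_1\pl_1)+\pl_2(a_2\pl_2)$ with $a_1=O(|x|^3)$. Put $\theta=2/5$.

If $\Pi(0)=0$, write $M$ as a graph over its tangent plane. The cubic part of the graphing function has zero Hessian determinant, so after a rotation it is a multiple of $x_1^3$. The coefficients of $\pl_1^2$ and $\pl_1\pl_2$ in $L$ are then $O(|x|^2)$, and the others are $O(|x|)$. Put $\theta=2/3$.

In both cases let $\psi=e^{i\lambda x_1}\chi(\lambda^\theta x)$, with $0\ne\chi\in C_c^\infty$ and $\lambda\to\infty$. Then $L\psi=\lambda^{4/5}e^{i\lambda x_1}\chi_\lambda(\lambda^\theta x)$, where $\chi_\lambda$ is bounded in $C_c^\infty$. The left side of \eqref{n1} is of order $\lambda^{1-m-\theta}$ and the right side is $O(\lambda^{4/5-m-\theta})$. This is a contradiction.
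\end{proof}

\begin{lem}\label{hardy}
Suppose that \eqref{n1} holds with $\ell=1$. There is $C$ such that, for every $T\ge1$ and every injective ray $\gamma:[-T-1,T+1]\to T^*S$,
\begin{equation}\label{H}
\int\zeta^2|\xi(t)|^{1-2m}dt\le C\int\zeta'^2|\xi(t)|^{1-2m}dt\qquad\text{for }\zeta\in C_c^\infty(-T,T).
\end{equation}
\end{lem}

\begin{proof}
Take $B=\Lambda^{-1/2}$, and with \eqref{beam} define
$$u_h=k_h-i\int_0^Te^{-itP}f_+\,dt+i\int_{-T}^0e^{-itP}f_-\,dt.$$
This sequence is localized on $\gamma([-T-2\ve,T+2\ve])$, and
$$Pu_h=e^{-iTP}f_++e^{iTP}f_-+O(h^\infty).$$
So $Pu_h$ is negligible near $\gamma([-T,T])$, and the measure of $u_h$ along a subsequence is flow invariant there. Since $u_h=k_h$ microlocally near $\gamma(0)$, this measure equals $c\,dt$ on that arc, with $c>0$.

Choose $q\in C_c^\infty(T^*S\setminus0)$ with $q(\gamma(t))=\zeta(t)$ that vanishes near $\gamma(\{T\le|t|\le T+1\})$. Then $P\Op_h(q)u_h=-i\Op_h(Vq)u_h+O(h)$. Apply \eqref{n2} to $\Op_h(q)u_h$, divide by $h^{m-1/2}$, and let $h\to0$.
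\end{proof}

\begin{lem}\label{maslov}
Let $\gamma$ be a neutral ray.

$(i)$ Suppose that $\gamma$ is antiresonant. If $\psi_h$ is localized and $h^2L\psi_h=o(h)$ microlocally near $\gamma$, then $\psi_h=o(1)$ microlocally near $\gamma$.

$(ii)$ If $\gamma$ lies over $S$ and is not antiresonant, then $S$ does not have loss $1$ at any order $m$.
\end{lem}

\begin{proof}
The rays near $\gamma$ project to an annulus in the contact manifold $S^*M$, whose characteristic foliation consists of circles. The same is true of $\{\tau=0\}$ in the model $\{(t,z;\tau,\zeta)\in T^*(\R/2\pi\mathbb Z\times\R):\zeta>0\}$. The characteristic foliation of a surface determines the germ of the contact structure along it (Giroux; see \cite[Section 2.5]{Ge}). So a homogeneous symplectic map identifies a conic neighbourhood of $\gamma$ with one in the model and carries $\{p=0\}$ to $\{\tau=0\}$. After replacing $(t,\tau)$ by $(-t,-\tau)$ if necessary, $\tau=b^2p$ with $b>0$ homogeneous of degree $-1/2$.

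Choose $B$ with this principal symbol near $\gamma$ and with zero subprincipal symbol. The operator $L$ is real and symmetric, so the subprincipal symbols of $L$ and $P$ vanish. The flow of $b^2p$ is $2\pi$-periodic on a conic neighbourhood of $\gamma$. The computation of the symbol of $e^{-itP}$ in \cite[Section 3]{DG}, which is microlocal, shows that on this neighbourhood
\begin{equation}\label{mon}
e^{-2\pi iP}=i^{\pm\iota}\,\mathrm{Id}+\text{an operator of order }-1.
\end{equation}
Here $\iota$ is the Maslov index, relative to the vertical, of the loop obtained by transporting a Lagrangian plane with the linearized flow. That flow is periodic, so $\iota$ does not depend on the plane. Taking the tangent plane of the cone over $\gamma$ shows that $\iota$ is the index used in Section 1.

$(i)$ Let $u_h=h^{1/2}B^{-1}\psi_h$, where $B^{-1}$ is a parametrix. Then $u_h$ is localized and $Pu_h=o(1)$ near $\gamma$. By Egorov's theorem,
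$$(e^{-2\pi iP}-1)u_h=-i\int_0^{2\pi}e^{-itP}Pu_h\,dt=o(1)\quad\text{near }\gamma.$$
Since $i^{\pm\iota}\ne1$, \eqref{mon} gives $u_h=o(1)$ there.

$(ii)$ Let $u_h=\int_{-\pi}^\pi e^{-itP}k_h\,dt$. Near $\gamma(0)$ it is the transplant of $(\int\theta)\,h^{-1/4}e^{-x_2^2/2h}$, so its norm is bounded below. By \eqref{mon}, $Pu_h=ie^{i\pi P}(e^{-2\pi iP}-1)k_h=O(h)$. This contradicts \eqref{n2}.
\end{proof}

\section{Proofs of the Main Results}

Since $S$ is Lipschitz, the dual of $H^s(S)$ is the space $H^{-s}_{\overline S}$ of distributions in $H^{-s}$ supported in $\overline S$ \cite[Chapter 3]{Mc}. If no ray is persistent in $\overline S$, then $\Pi\ne0$ on $\overline S$ by Lemma \ref{rays}$(i)$.

\begin{lem}\label{green}
Let $\Pi\ne0$ on $\overline S$ and let $1\le l\le N-2$ be an integer. Suppose that $y\in H^l(S)$, $\E y\in H^{l+1}(S)$, $\sigma\in H^{-l-1}_{\overline S}$ and $\E^*\sigma\in H^{-l}$. Then $(\E^*\sigma,y)=(\sigma,\E y)$.
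\end{lem}

\begin{proof}
Korn's inequality, applied to the derivatives of $W$, gives $W\in H^{l+1}(S)$. Let $\Theta$ be the orthogonal projection onto the symmetric tensors orthogonal to $\Pi$. Then $\Theta DW=\Theta\E y\in H^{l+1}(S)$.

Use a partition of unity and mollifiers supported in interior cones of $S$. Friedrichs' commutator lemma, applied to the derivatives of order at most $l+1$, gives $W_n\in C^\infty(\overline S)$ with $W_n\to W$ and $\Theta DW_n\to\Theta DW$ in $H^{l+1}(S)$. Put
$$w_n=\<\E y-DW_n,\Pi\>/|\Pi|^2\in H^{l+1}(S),\qquad y_n=W_n+w_n\n.$$
The identity holds for $y_n$ by the definition of $\E^*$. Finally, $y_n\to y$ in $H^l$, and $\E y_n-\E y=\Theta D(W_n-W)\to0$ in $H^{l+1}$.
\end{proof}

{\bf Proof of Theorem \ref{t1}.} Take $N=m+2$, $s=m+1$ and $K=\overline S$. Finite dimensionality was shown in Section 2, and Lemma \ref{green} gives the necessity of the orthogonality condition.

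Conversely, let $U$ annihilate $\N(\overline S)$. By \eqref{closed}, the functional $\E^*\sigma\mapsto(\sigma,U)$, for $\sigma\in C_c^\infty(S)$, is well defined and bounded by $C\|U\|_{H^{m+1}(S)}\|\E^*\sigma\|_{-m}$. By the Hahn--Banach theorem it is represented by some $y\in H^m$ with $\|y\|_m\le C\|U\|_{H^{m+1}(S)}$. Then $\E y=U$ in $S$. Korn's inequality and $\sym DW=U-w\Pi$ give the bound on $W$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t2}.} Assume $(ii)$. The antiresonant rays form an open conic subset of $\{p=0\}$. By Lemma \ref{rays}$(ii)$, condition $(ii)$ therefore holds on $\overline S$ for some smoothly bounded $S\supset K$. This is case (C), and the preceding existence proof gives $(i)$.

Assume $(i)$. By Lemmas \ref{nec} and \ref{clean}, $D\kappa\ne0$ at the zeros of $\kappa$ in $S$. Let $\gamma$ be persistent in $K$. By Lemma \ref{rays}$(i)$ its base curve is not a point. Normalize it so that $|\xi|\ge1$, and take $\zeta=\zeta_0(t/T)$, where $\zeta_0\in C_c^\infty(-1,1)$ equals $1$ near $0$. As $T\to\infty$, the left side of \eqref{H} stays bounded below and the right side is $O(1/T)$.

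Fix $T$ so large that \eqref{H} fails for $\gamma$. By continuity it fails for all nearby rays. By Lemma \ref{hardy}, all these rays are periodic, with period at most $2T+2$. Consider the first return map on a transversal to $\gamma$ in the surface $\{p=0\}/\R_+$. Its derivative at $\gamma$ is $1$, because the flow preserves $\xi\,dx$. A periodic point of an increasing map is fixed, so the return map is the identity near $\gamma$. Thus $\gamma$ is neutral, and Lemma \ref{maslov}$(ii)$ shows that it is antiresonant.

Finally, suppose that $\kappa<0$ at a point of $S$, and take $k_h$ from \eqref{beam} over that point. The left side of \eqref{n2} is of order $h^{m+\ell-3/2}$ and the right side is $O(h^{m-1/2})$. Hence $\ell\ge1$. \hfill$\Box$

\begin{rem}\rm
Suppose that $(i)$ holds and that $K$ contains the closure of a component of $\{\kappa<0\}$. The Liouville measure on $\{p=0\}$ over this closure is invariant. It is homogeneous of degree one, hence finite on $\{|\xi|\le1\}$. By Lemma \ref{rays}$(iii)$, almost every ray over the component is closed. So $(i)$ fails, for example, when $K$ is the closed inner half of a torus of revolution, although $D\kappa\neq0$ on both parabolic circles.
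\end{rem}

{\bf Proof of Theorem \ref{t3}.} $(a)$ At the zeros of $\kappa$ in $K$ we have $\Pi\neq0$ and $e(\kappa)\ne0$. Otherwise Lemma \ref{rays}$(i)$ or \eqref{par} would give a trapped ray with constant base point.

Let $0\ne\sigma\in\N(K)$. By case (B) we have $\sigma\in H^{-1}$, so its local Airy functions $\psi$ are in $H^1_{\rm loc}$. Let $x_0$ maximize $\phi$ on $\supp\sigma$. If $\kappa(x_0)>0$, then $\sigma$ vanishes on an open subset of every disc about $x_0$, since $x_0$ is not a local maximum of $\phi$. Subtract an affine function from $\psi$ and use elliptic unique continuation. If $\kappa(x_0)\le0$, subtract an affine function and use Lemma \ref{uc}. In both cases $x_0\notin\supp\sigma$, a contradiction.

On an annulus satisfying \eqref{CY} take $\phi=s$. Only the absence of trapped rays needs proof. The closure of a trapped ray in the cosphere bundle would be compact and invariant. At a point of it where $s$ is minimal, $Vs=0$ and $V^2s\ge0$. Since $p(x,Ds)\ne0$, this point lies over $\{\kappa=0\}$. There $D\kappa$ is a positive multiple of $Ds$ and $e(s)\neq0$. So \eqref{par} gives $V^2s<0$, a contradiction.

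$(b)$ A ray trapped in $K$ lies over $\{\kappa=0\}$, so its base point is constant. By Lemma \ref{rays}$(i)$ and $(ii)$, small neighbourhoods $K'$ have no persistent ray. As $K'\downarrow K$, the finite dimensional spaces $\N(K')$ decrease to $\N(K)$, so eventually they equal it.

Along a parabolic curve, $\n$ is constant exactly when the tangent is asymptotic. In graph coordinates this means $c\nu=0$, where $\nu$ is the normal of the curve. Since $c$ has rank one there, this is equivalent to $c(\nu,\nu)=0$.

Let $\psi=a\,1_{\{\kappa>0\}}$, with $a$ affine. By Green's formula, $\psi$ solves \eqref{scal} if and only if
\begin{equation}\label{jump}
\int_{\{\kappa=0\}}\big(a\,c(\nu,d\zeta)-\zeta\,c(\nu,da)\big)=0\quad\text{for all test functions }\zeta.
\end{equation}
Suppose that $\n$ is constant along a closed parabolic curve in $K$. Then the curve is planar, and near it $M$ is a graph over its plane. Condition \eqref{jump} holds for every $a$, and we obtain nonzero self-stresses supported on the curve.

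Now suppose that $K$ contains no such curve, and let $\sigma\in\N(K)$. Suppose that $\sigma\ne0$ on a component $G$ of $\{\kappa>0\}$. Then $\overline G\subset\supp\sigma$ by unique continuation. The boundary of $G$ is nonempty and consists of closed parabolic curves in $K$. So it contains a point $x_0$ with $e(\kappa)\ne0$. Near $x_0$ we may take $\psi=0$ on $\{\kappa<0\}$. By \eqref{par}, the rays over parabolic points near $x_0$ enter $\{\kappa<0\}$ at once. By propagation of singularities \cite[Theorem 26.1.1]{Ho}, $\psi$ is smooth near $x_0$. Lemma \ref{uc} with $\phi=-\kappa$ gives $x_0\notin\supp\sigma$, a contradiction.

Hence $\supp\sigma\subset\{\kappa=0\}$. Since $\psi\in L^2_{\rm loc}$, near a point of the support we may take $\psi=a\,1_{\{\kappa>0\}}$ with $a\ne0$ affine. In particular, the support is a union of closed parabolic curves. On an arc where $c(\nu,\nu)\ne0$, \eqref{jump} gives first $a=0$ and then $c(\nu,da)=0$. These imply $da=0$, so $a\equiv0$, which is excluded. Thus $\n$ is constant on every curve in the support, and $\sigma=0$. \hfill$\Box$

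\medskip
{\bf Proof of Theorem \ref{t4}.} Take $N=m+3$ and $s=m+5/2$. Let $F\in H^{-2}_{\overline S}$ annihilate $\V\cap H^{s-1}(S)$. By \eqref{closed}, the space
$$\{\E^*\sigma:\sigma\in H^{-s}_{\overline S}\}\cap H^{1-s}$$
is closed in $H^{1-s}_{\overline S}$. Its annihilator in $H^{s-1}(S)$ consists of infinitesimal isometries. Hence $F$ belongs to this space, say $F=\E^*\sigma$. Since $F\in H^{-2}$, Proposition \ref{est} gives $\sigma\in H^{-3}$. Lemma \ref{green} with $l=2$ now gives $(F,y)=0$ for all $y\in\V$. The Hahn--Banach theorem completes the proof. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t5}.} Take $N=7$ and $K=\overline S$, and extend $y$ to an element of $H^7(X)$.

{\bf Step 1.} Let $T_a$ denote Bony's paraproduct on $\R^2$. We use the standard estimates \cite[Chapter 2]{BCD}
$$\|T_ab\|_l\le C\|a\|_{L^\infty}\|b\|_l,\qquad\|ab-T_ab\|_6\le C\|a\|_6\|b\|_{L^\infty},$$
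$$\|ab-T_ab-T_ba\|_6\le C\|a\|_4\|b\|_4.$$
With cutoffs $\tilde\chi_a$ equal to $1$ near $\supp\chi_a$, define
$$\B(v,z)=\sum_a\chi_a\sym\big(T_{\pl_i(\tilde\chi_av)}\cdot\pl_j(\tilde\chi_az)\,dx^i\otimes dx^j\big),\qquad\mathcal R(v)=\tfrac12\nabla v^T\nabla v-\B(v,v).$$
Then
\begin{equation}\label{para}
\begin{gathered}
\|\B(v,z)\|_l\le C\|v\|_{C^1}\|z\|_{l+1},\qquad\|\mathcal R(v)\|_6\le C\|v\|_5^2,\\
\|\sym(\nabla v^T\nabla z)-\B(v,z)\|_6\le C\|v\|_7\|z\|_{C^1}.
\end{gathered}
\end{equation}
Put $\LL_v=\E+\B(v,\cdot)$.

{\bf Step 2.} We claim that, if $\|v\|_5$ is small, then for every $U\in H^6$ there is $z\in H^5(X)$ with
\begin{equation}\label{lin}
\LL_vz=U\ \text{ in }S,\qquad\|z\|_5\le C_0\|U\|_6,
\end{equation}
where $C_0$ does not depend on $v$.

Obtain $v_h$ from $v$ by cutting off the frequencies above $1/h$ in each chart. Then
$$[v_h]_h\le C\|v\|_5,\qquad\|v-v_h\|_{C^1}\le Ch^3\|v\|_5,\qquad\|v_h\|_7\le Ch^{-2}\|v\|_5.$$
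Also $\|z\|_7\le Ch^{-7}\|z\|_{7,h}$ and $\|z\|_{C^1}\le Ch^{-2}\|z\|_{7,h}$. So \eqref{para} gives $\|(\LL_v-\E_{v_h})z\|_6\le Ch^{-4}\|v\|_5\|z\|_{7,h}$. By duality,
$$|(\LL_v^*-\E_{v_h}^*)\sigma|_h\le Ch^{-4}\|v\|_5\|\sigma\|_{-6}.$$
Insert this into \eqref{main} with $s=6$ and $h=2^{-j}$. The error term is at most $C\sum_j2^{-2j}\|v\|_5^2\|\sigma\|_{-6}^2$, which can be absorbed. Hence
$$\|\sigma\|_{-6}\le C(\|\LL_v^*\sigma\|_{-5}+\|\sigma\|_{-7})\qquad\text{for }\sigma\in H^{-6}_{\overline S}.$$
The last term can be omitted when $\|v\|_5$ is small. Otherwise there are $v_n\to0$ in $H^5$ and $\sigma_n$ with $\|\sigma_n\|_{-6}=1$ and $\LL_{v_n}^*\sigma_n\to0$ in $H^{-5}$. A subsequence of $\sigma_n$ converges in $H^{-7}$ to a nonzero element of $\N(\overline S)$, which is impossible. The Hahn--Banach theorem now gives \eqref{lin}.

{\bf Step 3.} Let $\mathcal K=\{z:\|z\|_5\le R\ve^2\}$. This is a compact convex subset of $H^4(X)$. For $\bar z\in\mathcal K$ put $v=\ve y+\bar z$, and define
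$$\Phi(\bar z)=\{z\in\mathcal K:\ \LL_vz=-\ve\B(v,y)-\mathcal R(v)\text{ in }S\}.$$
If $R\ve\le\|y\|_7$, then by \eqref{para} the right side has $H^6$ norm at most $C_1\ve^2\|y\|_7^2$, with $C_1$ independent of $R$. Take $R=C_0C_1\|y\|_7^2$. By \eqref{lin}, $\Phi(\bar z)$ is nonempty for small $\ve$.

The sets $\Phi(\bar z)$ are convex. The graph of $\Phi$ is closed, because all terms of the equation are continuous from $H^4\times H^4$ to $L^2$. The Kakutani--Fan--Glicksberg theorem gives $z\in\Phi(z)$. Since $\E y=0$ in $S$, the map $v=\ve y+z$ satisfies
$$\E v+\tfrac12\nabla v^T\nabla v=\LL_vz+\ve\B(v,y)+\mathcal R(v)=0\quad\text{in }S.$$
So $\mathrm{id}+v$ is an isometry. Take $z_\ve=z/\ve^2$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t6}.} We use the ansatz of \cite{LMP2}. First let $y\in\V\cap H^7(S)$ and $d\in C^1(\overline S,\R^3)$. Put $\ve=\sqrt{e_h}/h$, and let $y_\ve$ be given by Theorem \ref{t5}. The rotation field $R_\ve$ that extends $\nabla y_\ve$ equals $\mathrm{Id}+\ve A+O(\ve^2)$ in $C^1$. Define
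$$u_h(x+t\n)=y_\ve(x)+tR_\ve\n+\tfrac12\ve t^2d(x).$$
Let $G\tau=(\nabla_\tau A)\n$ for tangent $\tau$, and let $G\n=0$. The range of $G$ is tangent, because $A$ is skew. Differentiation gives, uniformly,
$$R_\ve^T\nabla u_h=\mathrm{Id}+\ve t(G+d\otimes\n)+O(\ve^2h+\ve h^2).$$
By frame indifference and Taylor's formula,
$$E_h(u_h)/e_h\to\frac1{24}\int_S\mathcal Q_3(G+d\otimes\n)\,dg.$$
The other two convergences follow directly from the formula for $u_h$.

The form $\mathcal Q_3$ depends only on the symmetric part of its argument. So the infimum of this limit over $d$ is $I(y)$. The functional $I$ is continuous in $H^2$, and $\V\cap H^7(S)$ is dense in $\V$ by Theorem \ref{t4} with $m=6$. A diagonal argument finishes the proof. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{AS} T. Alazard and C. Shao, KAM via standard fixed point theorems, arXiv:2312.13971.
\bibitem{AMS} S. Al Mosleh and C. Santangelo, Nonlinear mechanics of rigidifying curves, arXiv:1702.05052.
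\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Bu} N. Burq, Semi-classical estimates for the resolvent in nontrapping geometries, Int. Math. Res. Not. (2002), no. 5.
\bibitem{Cao} W. Cao, The semi-global isometric embedding of surfaces with curvature changing signs stably, arXiv:2006.04507.
\bibitem{CY0} L.-B. Chen and P.-F. Yao, Strain tensors and matching property on degenerated hyperbolic surfaces, arXiv:2107.09269.
\bibitem{CY1} L.-B. Chen and P.-F. Yao, Strain tensors and matching property on surfaces with the Gauss curvature changing sign, arXiv:2111.15189.
\bibitem{CY2} L.-B. Chen and P.-F. Yao, Infinitesimal rigidity of strain tensors for shells with mixed type and its applications, arXiv:2206.12039.
\bibitem{CY3} L.-B. Chen and P.-F. Yao, Rigidity of strain tensors for surfaces with mixed type and applications to shell theory, arXiv:2606.15814.
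\bibitem{CdV} Y. Colin de Verdi\`ere, Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves, Anal. PDE 13 (2020).
\bibitem{DG} J. J. Duistermaat and V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, Invent. Math. 29 (1975).
\bibitem{DH} J. J. Duistermaat and L. H\"ormander, Fourier integral operators II, Acta Math. 128 (1972).
\bibitem{Ge} H. Geiges, {\it An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.
\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem{Ho2} L. H\"ormander, The Nash--Moser theorem and paradifferential operators, in {\it Analysis, et cetera}, Academic Press, 1990.
\bibitem{HLP} P. Hornung, M. Lewicka and M. R. Pakzad, Infinitesimal isometries on developable surfaces and asymptotic theories for thin developable shells, J. Elasticity 111 (2013).
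\bibitem{LMP1} M. Lewicka, M. G. Mora and M. R. Pakzad, Shell theories arising as low energy $\Gamma$-limit of 3d nonlinear elasticity, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010).
\bibitem{LMP2} M. Lewicka, M. G. Mora and M. R. Pakzad, The matching property of infinitesimal isometries on elliptic surfaces and elasticity of thin shells, Arch. Ration. Mech. Anal. 200 (2011).
\bibitem{Lin} C.-S. Lin, The local isometric embedding in $\R^3$ of two-dimensional Riemannian manifolds with Gaussian curvature changing sign cleanly, Comm. Pure Appl. Math. 39 (1986).
\bibitem{Mc} W. McLean, {\it Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge Univ. Press, 2000.
\bibitem{Ol} O. A. Oleinik, On the Cauchy problem for weakly hyperbolic equations, Comm. Pure Appl. Math. 23 (1970).
\bibitem{SS} R. J. Sacker and G. R. Sell, Existence of dichotomies and invariant splittings for linear differential systems I, J. Differential Equations 15 (1974).
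\bibitem{Va} A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces, Invent. Math. 194 (2013).
\bibitem{Yao} P.-F. Yao, Linear strain tensors on hyperbolic surfaces and asymptotic theories for thin shells, arXiv:1708.07202.
\bibitem{Zw} M. Zworski, {\it Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
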